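\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rH}{\widetilde{H}}

\title{Connectivity through lexicographically minimal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balletti proved that the 1-skeleton of a vertex minimal $k$-cycle, and in
particular of a simplicial $k$-pseudomanifold, is
$\left\lceil \frac{sk}{s-1} \right\rceil$-connected, where $s$ is the
largest size of a missing face. His argument relies on Hochster's formula
and the Taylor resolution. In this note we prove the theorem from the
definition of simplicial homology. The proof rests on a single extremal
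choice, that of a cycle together with an order of the vertices, and it uses
no induction and no exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$m$-connected} if it has at least $m+1$ vertices and stays
connected whenever at most $m-1$ of them are deleted. For the 1-skeleton of
a polytope, or of a complex resembling the boundary of one, high dimension
forces high connectivity. The model result is Balinski's theorem on convex
polytopes \cite{Bal61}, which Barnette \cite{Bar82} carried over to
pseudomanifolds. Athanasiadis \cite{Ath11} found that the bound almost
doubles for flag complexes, that is, when all missing faces have size two.
In the simplicial setting these results read as follows.

\begin{thm}[Balinski, Barnette, Athanasiadis]
\label{thm:classical}
Let $\Delta$ be a simplicial $d$-pseudomanifold, $d\geq 1$. Its 1-skeleton
is $(d+1)$-connected, and it is $2d$-connected if $\Delta$ is flag.
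\end{thm}

Bj\"orner and Vorwerk \cite{BV15} interpolated between the two bounds by
means of banner complexes, and their result was extended by Adiprasito,
Goodarzi and Varbaro \cite{AGV15}. Balletti \cite[Corollary~8]{Bal17}
interpolated by means of the size of the missing faces. His theorem applies
to all vertex minimal cycles (Definition~\ref{def:vmc}), a class which
contains the pseudomanifolds.

\begin{thm}[Balletti]
\label{thm:main}
If $\Delta$ is a vertex minimal $k$-cycle whose largest missing face has
size $s$, then the 1-skeleton of $\Delta$ is
$\left\lceil \frac{sk}{s-1} \right\rceil$-connected.
\end{thm}

Balletti's proof has two steps. The first shows, by a Mayer--Vietoris
sequence, that a separating set of vertices carries homology in degree
$k-1$; for minimal cycles this is also in \cite{AGV15}. The second shows that
such a set has at least $\frac{sk}{s-1}$ elements, and this is where the
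machinery enters. Balletti obtains the estimate from Hochster's formula
\cite{Hoc77} and the Taylor resolution \cite{Tay66}. Adamaszek
\cite[Proposition~5.4]{Ada14} derives it from Alexander duality and the nerve
theorem, and Nevo \cite[Theorem~1.1(b)]{Nev09} argues similarly for top
homology. Lew \cite{Lew20} proves it for real coefficients with the Hodge
and Ger\v{s}gorin theorems. It can also be reached by induction, applying
iterated Mayer--Vietoris sequences to covers by vertex deletions such as
those of Abedelfatah \cite{Abe22,Abe26}.

In this note we prove Theorem~\ref{thm:main} with none of these tools. The
first step takes a few lines once it is written with chains, and we keep it.
Our contribution is a direct argument for the second. We write faces as
binary words, and we choose a non-bounding cycle \emph{and} an order of the
vertices so that the largest word in the cycle is as small as possible. This
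word turns out to end in $0$ and to contain no $s$ consecutive $1$'s.
Counting its digits gives the bound.

Reducing a cycle by its leading term is a standard device, and faces which
cannot be extended by a distinguished vertex detect homology already in the
work of Bj\"orner and Kalai \cite{BK88}. Adapting the order of the vertices
to the complex is in the spirit of Forman's use of decision trees
\cite{For00}. Here the order is simply made part of the minimization.

\section{Preliminaries}

All simplicial complexes are finite and contain the empty face. If $\Delta$
has vertex set $V$ and $S\subseteq V$, the \emph{restriction} $\Delta|_S$
consists of the faces contained in $S$. A \emph{missing face} is an
inclusion-minimal subset of $V$ which is not a face, and its \emph{size} is
its cardinality. Every non-face contains a missing face, and every missing
face of $\Delta|_S$ is a missing face of $\Delta$. We abbreviate
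$F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$.

Fix a field $\Bbbk$ and an orientation of each face. A \emph{$k$-chain} is a
$\Bbbk$-linear combination of faces of size $k+1$, and the \emph{faces of
the chain} are those with nonzero coefficient. The boundary map is given by
\[
\partial F=\sum_{u\in F}\pm\,(F-u),
\]
and it satisfies $\partial\partial=0$. A chain $z$ is a \emph{cycle} if
$\partial z=0$. We call a cycle \emph{essential} in $\Delta$ if it is not the
boundary of a chain of $\Delta$. Thus the reduced homology
$\rH_k(\Delta;\Bbbk)$ is nonzero exactly when $\Delta$ has an essential
$k$-cycle. An essential cycle is nonzero, and it remains essential when a
boundary is subtracted from it.

\section{Essential cycles}

The following class of complexes was introduced in \cite{Bal17}.

\begin{defn}
\label{def:vmc}
Let $k\geq 0$. A complex $\Delta$ with vertex set $V$ is a \emph{vertex
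minimal $k$-cycle} if there is a field $\Bbbk$ such that
$\rH_k(\Delta;\Bbbk)\neq 0$, while $\rH_k(\Delta|_S;\Bbbk)=0$ for every
$S\subsetneq V$.
\end{defn}

A \emph{simplicial $d$-pseudomanifold} is a pure $d$-dimensional complex in
which each $(d-1)$-face lies in exactly two facets, and in which one can walk
from any facet to any other across $(d-1)$-faces. Over $\mathbb{F}_2$ its
only nonzero $d$-cycle is the sum of all the facets. This cycle is essential
and uses every vertex, so a $d$-pseudomanifold is a vertex minimal $d$-cycle.

We begin by cutting a cycle along a separating set. This is the argument of
\cite[Theorem~5]{Bal17}, written with chains.

\begin{thm}
\label{thm:cut}
Let $\Delta$ be a vertex minimal $k$-cycle over $\Bbbk$, and suppose that
deleting the vertex set $S$ disconnects its 1-skeleton. Then $\Delta|_S$ has
an essential $(k-1)$-cycle.
\end{thm}

\begin{proof}
Split $V\setminus S$ into nonempty sets $A$ and $B$ with no edge between
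them. Write an essential $k$-cycle of $\Delta$ as $a+b$, where $a$ collects
the terms whose faces meet $A$. The faces of $a$ avoid $B$ and those of $b$
avoid $A$, so $\partial a=-\partial b$ is a cycle of $\Delta|_S$. If it were
equal to $\partial x$ for a chain $x$ of $\Delta|_S$, then $a-x$ and $b+x$
would be $k$-cycles of $\Delta|_{V\setminus B}$ and $\Delta|_{V\setminus A}$.
Both would be boundaries by vertex minimality, and so would their sum $a+b$,
a contradiction.
\end{proof}

We now count the vertices needed to carry an essential cycle. Given an order
of the $n$ vertices of a complex, the \emph{word} of a face is the string of
$n$ digits whose $i$th digit is $1$ if the $i$th vertex belongs to the face,
and $0$ otherwise. We compare words lexicographically, that is, as binary
numbers. The \emph{leading word} of a nonzero chain is the largest of the
words of its faces. The orientations stay fixed when the order changes.

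\begin{thm}
\label{thm:count}
Let $\Gamma$ be a complex with $n$ vertices whose missing faces have size at
most $s$, and let $k\geq 1$. If $\Gamma$ has an essential $(k-1)$-cycle, then
$sk\leq (s-1)n$.
\end{thm}

\begin{proof}
Choose an order of the vertices and an essential $(k-1)$-cycle $z$ so that
the leading word $w$ of $z$ is as small as possible. Let $F$ be the face with
word $w$, and let $v$ be the last vertex in the order.

\smallskip
(a) \emph{The word $w$ ends in $0$, that is, $v\notin F$.} Otherwise the
term $F-v$ of $\partial F$ has to cancel in $\partial z=0$, so $z$ has
another face $F-v+u$. As $u$ precedes $v$, its word is larger than $w$, which
is impossible.

\smallskip
(b) \emph{The set $F+v$ contains a missing face $M$.} Otherwise $F+v$ is a
face, and we can eliminate $F$ from $z$ by subtracting a multiple of
$\partial(F+v)$. The other faces affected are the sets $F-u+v$ with $u\in F$,
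whose words are smaller than $w$. We obtain an essential cycle with a smaller
leading word, against the choice of $z$.

\smallskip
(c) \emph{The word $w$ has no $s$ consecutive $1$'s.} Suppose that $w$ begins
with a string $p$, possibly empty, followed by $s$ digits $1$. Let $P$ be the
set of vertices in the positions of $p$. Keep these in place, and reorder the
remaining vertices so that those of $M\setminus P$ come first. Let $G$ be any
face of $z$. Its digits on $P$ have not changed, so they form a string
$q\leq p$. If $q<p$, the new word of $G$ is smaller than $w$. If $q=p$, then
$G\cap P=F\cap P$, and this set contains $M\cap P$ because $v\notin P$. Since
$G$ cannot contain $M$, it omits a vertex of $M\setminus P$. Its new word
therefore has a $0$ among the $s$ digits following $p$, and is again smaller
than $w$. So the leading word of $z$ has decreased, against the choice of the
order.

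\smallskip
By (a) and (c), the word $w$ splits into blocks $1\cdots10$ of length at most
$s$, one for each of its $n-k$ digits $0$. Hence $n\leq s(n-k)$, which is the
claim.
\end{proof}

To see the reordering at work, take the square with edges $12,23,34,14$, so
that $s=2$. In the order $1,2,3,4$ its leading word is $1100$, with
$F=\{1,2\}$, $v=4$ and $M=\{2,4\}$. Moving $M$ to the front gives the order
$2,4,1,3$ and the smaller leading word $1010$.

\section{The bound on connectivity}

The two statements of the previous section give Balletti's theorem at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Having nonzero homology, $\Delta$ is not a simplex. So it has missing faces,
and $s\geq 2$. Put $m=\left\lceil \frac{sk}{s-1}\right\rceil$.
Theorem~\ref{thm:count}, applied to an essential $k$-cycle of $\Delta$, gives
\[
|V|\geq \frac{s(k+1)}{s-1}>\frac{sk}{s-1}+1>m.
\]
For $k=0$ there is nothing more to prove. Let $k\geq 1$, and suppose that
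deleting $S$ disconnects the 1-skeleton. By Theorem~\ref{thm:cut} the
restriction $\Delta|_S$ has an essential $(k-1)$-cycle, and its missing faces
have size at most $s$. By Theorem~\ref{thm:count} we get
$|S|\geq \frac{sk}{s-1}$, that is, $|S|\geq m$.
\end{proof}

For $k\geq 1$ we always have $m\geq k+1$, and $m=2k$ when $s=2$, so
Theorem~\ref{thm:classical} follows. The bound cannot be improved. We recall
the examples of \cite[Example~9]{Bal17}, which are joins of boundaries of
simplices modelled on those of Nevo \cite{Nev09}.

\begin{ex}
Given $s\geq 2$ and $k\geq s-1$, put
$t=\left\lceil \frac{k}{s-1}\right\rceil$ and write $k=k_1+\dots+k_t$ with
$k_1=s-1$ and $1\leq k_i\leq s-1$. Take disjoint sets $M_0,\dots,M_t$ with
$|M_0|=2$ and $|M_i|=k_i+1$ for $i\geq 1$. Let $\Delta$ be the complex on
their union whose missing faces are $M_0,\dots,M_t$. Its facets are the sets
omitting exactly one vertex of each $M_i$, so $\Delta$ is a
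$k$-pseudomanifold, and its largest missing face has size $s$. Deleting the
$k+t=\left\lceil \frac{sk}{s-1}\right\rceil$ vertices outside $M_0$ leaves
two non-adjacent vertices.
\end{ex}

We close with two remarks, on which nothing above depends. First, the proofs
never divide, so the field may be replaced by any abelian group of
coefficients. Second, \cite[Theorem~5]{Bal17} is phrased in terms of
Castelnuovo--Mumford regularity, and this form follows from
Theorem~\ref{thm:cut}. Indeed, Hochster's formula \cite{Hoc77} identifies
$\dim_{\Bbbk}\rH_{k-1}(\Delta|_S;\Bbbk)$ with the graded Betti number
$\beta_{|S|-k,\,|S|}$ of the Stanley--Reisner ring $\Bbbk[\Delta|_S]$, so
$\operatorname{reg}\Bbbk[\Delta|_S]\geq k$ for every separating set $S$.

\end{document}
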